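\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cx}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Rational normal curves of degree $2n-3$]{Varieties with a rational normal curve of degree $2n-3$ through $n$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a normal form, for every $n\geq 4$, for the projective varieties of maximal span on which $n$ general points are joined by a rational normal curve of degree $2n-3$. This is the degree left open by Pirio and Tr\'epreau.
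\end{abstract}

\maketitle

If $n$ general points of a projective variety can be joined on it by a rational curve of degree $q$, then the dimension of its linear span is bounded in terms of $n$, $q$ and the dimension of the variety. The problem of finding the varieties which attain the bound goes back, for $n=2$, to Bompiani \cite{Bo}. Pirio and Tr\'epreau \cite{PT1} solved it for all $q\neq 2n-3$. In these degrees every such variety is {\em standard}: it is birational to a variety of minimal degree, in such a way that the curves become linear sections. For $q=2n-3$ they found non-standard examples and left the classification open.

The same degree is the exception in their work \cite{PT2} on the algebraisation problem of Chern and Griffiths \cite{CG}. A web of maximal rank on $\cx^{rn}$, consisting of $d\geq (r+1)(n-1)+2$ foliations of codimension $r\geq 2$, comes from one of the above varieties, with $q=d-r(n-1)-2$. It is algebraic in the classical sense when that variety is standard.

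For $n=3$ the exceptional degree was settled by Pirio and Russo \cite{PR1,PR2}: apart from scrolls, one obtains the twisted cubics over Jordan algebras of rank three. For $n\geq 4$ we know of no classification, and the non-standard examples known to us from the literature have $n\leq 6$. Here we treat all $n\geq 4$, in all dimensions.

The curves in question have normal bundle $\OO(k)\otimes\cx^r$, where $k=n-1$, and our method comes from Bielawski's study \cite{Bi} of manifolds which parametrise such curves. We use his observation, which he traces to Gindikin, that blowing up points of a curve gives a geometry of the same kind with smaller $k$. (In the present setting the blow-ups are the tangential projections of \cite{PT1}.) We run this process backwards. After $k-1$ blow-ups the curve is a line in a projective space. Each blow-up is undone by a first order differential operator, and the only conditions are quadratic equations on {\em pairs} of these operators. When the curves are sections of a fibration over $\PP^1$, so that they form a complex $k$-hypercomplex manifold in the sense of \cite{Bi}, the operators are the components of a Higgs field with values in $H^1(\PP^1,\OO(-k))$.

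Sections \ref{triples} and \ref{blow} collect facts which are essentially in \cite{PT1}; we include the short proofs. Section \ref{two} deals with $k=2$. The normal form is Theorem \ref{main} in section \ref{normal}. In section \ref{fibr} we show that a fibration exists unless $n=5$ or $6$, and that in its presence the equations disappear: the variety is given by a linear system $W$ of quadrics and $n-2$ {\em arbitrary} elements of a vector space attached to $W$. In section \ref{webs} we show that non-standard varieties, and webs of maximal rank which are not classically algebraic, exist for all $r\geq 2$ and $n\geq 4$. The last section contains examples. They show that $n=5,6$ are true exceptions, and that the varieties have moduli, so that no finite list is possible.

Two things are not done here. For the non-fibred varieties with $n=5,6$ we give the normal form and its equations, but we do not parametrise the solutions. Also, the normal form depends on the choice of a marked curve, and we do not look for invariants independent of that choice.

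{\bf Remark on notation:} Everything is over $\cx$, and $n=k+1$ throughout. The exceptional divisor of the blow-up at a point $p$ is $D_p$. We keep the same letter for a curve and for its strict transforms.

\section{Extremal triples\label{triples}}

Let $r,k\geq 1$. We denote by $\XX_{r,k}$ the class of irreducible varieties $X$ of dimension $r+1$ which span $\PP^{k(r+2)-1}$, and on which $k+1$ general points are joined by a rational normal curve of degree $2k-1$. In \cite{PT1} this class is called $\XX_{r+1,n}(2n-3)$.

\begin{lemma}\label{bound}
Let $C$ be a smooth rational curve in a connected complex manifold $Z$, with normal bundle $\mathcal N=\bigoplus_{i=1}^r\OO(a_i)$, $a_i\geq k$. Let $L$ be a line bundle of degree $2k-1$ on $C$, and put $V=H^0(Z,L)$. Then $\dim V\leq k(r+2)$. If equality holds, then all $a_i$ are equal to $k$, the map $V\to H^0(C,L)$ is onto, and its kernel is mapped isomorphically onto $H^0(C,\mathcal N^\ast\otimes L)$.
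\end{lemma}
\begin{proof}
Filter $V$ by the order of vanishing along $C$. The $j$-th quotient embeds into $H^0(C,S^j\mathcal N^\ast\otimes L)$. This space has dimension $2k$ for $j=0$, dimension $\sum\max(0,2k-a_i)\leq rk$ for $j=1$, and is zero for $j\geq 2$.
\end{proof}

\begin{definition}
An {\em extremal triple of level $k$} consists of a smooth projective variety $Z$ of dimension $r+1$, a line bundle $L$, and a smooth rational curve $C\subset Z$ with normal bundle $\OO(k)\otimes\cx^r$, such that $L\cdot C=2k-1$ and $h^0(Z,L)\geq k(r+2)$.
\end{definition}

By Lemma \ref{bound}, the map given by $V=H^0(Z,L)$ is then regular and immersive along $C$, and sends $C$ to a rational normal curve. Small deformations of $C$ have the same normal bundle, so they also give extremal triples.

\begin{proposition}\label{equiv}
The members of $\XX_{r,k}$ are precisely the images of extremal triples of level $k$.
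\end{proposition}
\begin{proof}
In an extremal triple $H^1(\mathcal N(-k-1))=0$, so deformations of $C$ pass through $k+1$ general points. Hence the image is in $\XX_{r,k}$.

Conversely, let $Z$ be a resolution of $X\in\XX_{r,k}$, and let $L$ be the pullback of $\OO(1)$. Choose an irreducible family of the rational normal curves which passes through $k+1$ general points, and let $C$ be the strict transform of a general member. By generic smoothness, evaluation of $H^0(\mathcal N)$ at $k+1$ general points of $C$ is surjective. Thus all $a_i\geq k$, and Lemma \ref{bound} applies.
\end{proof}

\section{From level $k$ to level $1$\label{blow}}

\begin{lemma}\label{down}
Let $(Z,L,C)$ be extremal of level $k\geq 2$, and let $p\in C$. Then the blow-up of $Z$ at $p$, with the line bundle $L-2D_p$ and the curve $C$, is extremal of level $k-1$.
\end{lemma}
\begin{proof}
The normal bundle becomes $\mathcal N(-p)$ and the degree drops by $2$. A double point at $p$ imposes at most $r+2$ conditions on sections of $L$.
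\end{proof}

\begin{lemma}\label{one}
In level $1$, the sections of $L$ give an isomorphism of a Zariski open neighbourhood of $C$ onto a Zariski open neighbourhood of a line in $\PP^{r+1}$. In particular, a prime divisor which meets $C$ transversally at a single point becomes a hyperplane.
\end{lemma}
\begin{proof}
The map $\varphi:Z\dashrightarrow\PP^{r+1}$ is \'etale along $C$. It sends $C$ and the nearby curves isomorphically onto lines, and these fill an open subset of the Grassmannian. Resolve the indeterminacy of $\varphi$. By Bertini's theorem \cite[Theorem 3.3.1]{La}, the preimage of a general line is irreducible. It is therefore one of our curves, and $\varphi$ is birational. An \'etale birational morphism to $\PP^{r+1}$ is an open immersion.
\end{proof}

Now let $(Z,L,C)$ have level $k\geq2$, and choose distinct points $p_1,\dots,p_{k-1}$ of $C$. Blowing all of them up, we arrive at level $1$. The curve $C$ becomes a line in $\PP^{r+1}$, and $D_{p_i}$ becomes a hyperplane $\{h_i=0\}$. Let $E$ be a vector space of dimension $r$. We can choose homogeneous coordinates $(z,t,y)\in\cx^2\oplus E$ so that
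\begin{equation}\label{coord}
C=\{y=0\},\qquad h_i=t-t_iz-\lambda_i(y),
\end{equation}
with distinct $t_i\in\cx$ and with $\lambda_i\in E^\ast$.

Every hypersurface of $\PP^{r+1}$ meets $C$. Hence sections of $L$ become rational functions of $(z,t,y)$, homogeneous of degree $1$, with poles only along the $h_i$. A section has multiplicity at least $m$ at $p_i$ if and only if its pole along $h_i$ has order at most $2-m$.

Let $V_i\subset V$ consist of the sections which are double at all $p_j$, $j\neq i$. This is the space of sections of a triple of level $2$. It has dimension $2(r+2)$, it contains the linear forms, and its elements have poles only along $h_i$. Counting dimensions we get
\begin{equation}\label{sum}
V=V_1+\dots+V_{k-1}.
\end{equation}
In the affine chart $h_i=1$, the space $V_i$ consists of polynomials of degree at most $3$. Those of degree at most $2$ are the sections which vanish at $p_i$.

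\section{Level two\label{two}}

The first part of the next lemma is the parametrisation of Pirio and Russo \cite{PR1}.

\begin{lemma}\label{graded}
Let $(Z,L,C)$ have level $2$, let $p\in C$, and regard $V$ as a space of polynomials on the affine space $\PP^{r+1}\setminus D_p$. There are an $(r+1)$-dimensional space $\QQ$ of quadratic forms and a cubic form $N$ such that, in linear coordinates centred at any point of $C\setminus\{p\}$,
$$V=\{\text{affine functions}\}\oplus\QQ\oplus\cx N.$$
The section $N$ does not vanish at $p$, and the quotients $Q/N$, with $Q$ running over a basis of $\QQ$, are local coordinates on $Z$ at $p$.

If a prime divisor meets $C$ transversally at a single point, other than $p$, then it is an affine hyperplane whose linear part $\chi$ divides $N$, and $N/\chi\in\QQ$.
\end{lemma}
\begin{proof}
Let $o\in C\setminus\{p\}$ be the centre, and let $V^o$ be the space of sections double at $o$. It is a complement to the affine functions. We apply Lemma \ref{one} to the blow-up at $o$.

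The divisor $D_o$ becomes a hyperplane, so some $N\neq 0$ in $V$ has multiplicity at least $3$ at $o$. It is a cubic form, and so it does not vanish at $p$. The elements of $V^o$ which vanish at $p$ have degree at most $2$, so they are quadratic forms. This gives $V^o=\QQ\oplus\cx N$. The forms are independent of $o$, because they are the leading terms of the elements of $V$ of degrees $2$ and $3$. The map given by $V^o$ is an isomorphism near $p$, which gives the local coordinates.

The given divisor is a hyperplane by Lemma \ref{one}. Choose $o$ off it and write it as $\{\chi=1\}$. It is also a hyperplane in the blow-up at $o$, so some nonzero $cN+Q\in V^o$ vanishes on it. The cubic form $cN+\chi Q$ then vanishes on $\{\chi=1\}$, hence identically. Thus $c\neq0$ and $N=-\chi Q/c$.
\end{proof}

Let $\p$ be the space of first order differential operators on $E$, with polynomial coefficients, which raise the degree by one. An element $a\in\p$ is determined by the linear form $a1$ and by the map $a:E^\ast\to S^2E^\ast$, and both are arbitrary. We have
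\begin{equation}\label{leib}
a(ff')=f\,af'+f'\,af-(a1)ff'.
\end{equation}
Consequently $e^a$ acts on power series as a {\em weighted substitution}, i.e.\ as an operator $f\mapsto m\cdot(f\circ g)$. For every weighted substitution $\Phi$ and every quadratic form $w$,
\begin{equation}\label{ws}
\Phi 1\cdot\Phi w=w(\Phi y),
\end{equation}
where $\Phi y$ is the $E$-valued series with components $\Phi\eta$, $\eta\in E^\ast$.

Suppose that $a^2E^\ast=0$. Then $a^31=0$, so that $e^{-a}\eta=\eta-a\eta$ and $e^{-a}1=1-a1+\frac12a^21$. On $\cx\times E$, with coordinates $(T,Y)$, we put
\begin{gather*}
n_a(T,Y)=T^2-T\,(a1)(Y)+\tfrac12(a^21)(Y),\\
U(a)=\operatorname{span}\bigl\{1,\ T,\ \eta(Y),\ T\eta(Y)-(a\eta)(Y),\ n_a,\ Tn_a\ :\ \eta\in E^\ast\bigr\}.
\end{gather*}
With $\alpha=a1$ we have $\partial_T(Tn_a)=3n_a+(T\alpha-a\alpha)$. It follows that $U(a)$ is stable under $\partial_T$, and hence under translations in $T$.

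We shall need a test for regularity. Let $Gf=m\cdot(f\circ g)$, where $m$ and $g$ are germs of rational maps at $0\in E$ with $m(0)=1$, $g(0)=0$ and $dg_0=\mathrm{id}$. Put
\begin{equation}\label{chart}
v=Y/T,\qquad s=1/T,\qquad u=s\,g(v),\qquad N=T^3m(v).
\end{equation}

\begin{lemma}\label{test}
A finite sum $\sum_lT^lf_l(v)/N$, with polynomial $f_l$, is holomorphic at the origin as a function of $(s,u)$ if and only if each $G^{-1}f_l$ is a polynomial of degree at most $3-l$.
\end{lemma}
\begin{proof}
Where $u/s$ is small, the $l$-th term equals $s^{3-l}(G^{-1}f_l)(u/s)$. It is homogeneous of degree $3-l$ in $(s,u)$. The sum is holomorphic at the origin exactly when each term is a polynomial.
\end{proof}

\begin{proposition}\label{level2}
In Lemma \ref{graded}, choose affine coordinates $(T,Y)$ so that $C=\{Y=0\}$ and the given divisor is $\{T=0\}$. Then $V=U(a)$ for a unique $a\in\p$ with $a^2E^\ast=0$. The functions $(s,u)$ of \eqref{chart}, formed with $G=e^{-a}$, are local coordinates at $p$, and $N=Tn_a$ generates $L$ there.
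\end{proposition}
\begin{proof}
By Lemma \ref{graded}, $N=Tn$ with $n\in\QQ$. Since $N$ does not vanish at $p$, we can normalise it so that $n=T^2-T\alpha(Y)+\nu(Y)$, with $\alpha$ linear and $\nu$ quadratic. By Lemma \ref{bound}, no nonzero element of $\QQ$ depends on $Y$ alone. Hence there is a unique $a\in\p$ such that $a1=\alpha$ and $\QQ$ is spanned by $n$ and the forms $T\eta-a\eta$.

Let $G$ be the weighted substitution with $G1=1-\alpha+\nu$ and $G\eta=\eta-a\eta$. Then $G=1-a+\cdots$, where the omitted terms raise the degree by at least two. The local coordinates of Lemma \ref{graded} are precisely \eqref{chart}.

The sections $T$ and $\eta(Y)=T\eta(v)$ are regular at $p$. By Lemma \ref{test}, $G^{-1}1$ and $G^{-1}\eta$ therefore have degree at most $2$:
$$G^{-1}\eta=\eta+a\eta,\qquad G^{-1}1=1+\alpha+\nu'.$$
Applying $G$ to the first equation gives $G(a\eta)=a\eta$. The cubic part of this identity is $a^2\eta=0$. Applying $G$ to the second gives $G\nu'=a\alpha-\nu$. The right-hand side is quadratic, so $G\nu'=\nu'$ and $\nu=a\alpha-\nu'$. Thus $aE^\ast$ and $\nu$ lie in the space $W_0$ of quadratic forms fixed by $G$. Moreover $aW_0=0$.

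It remains to show that $G1=e^{-a}1$. If $W_0=0$, both sides equal $1-\alpha$. Otherwise take $w\neq0$ in $W_0$. The weighted substitutions $G$ and $e^{-a}$ agree on $E^\ast$ and on $w$, so they agree on $1$ by \eqref{ws}.
\end{proof}

\section{The normal form\label{normal}}

From now on $k\geq 3$.

\subsection{Admissible data}
Let $\vartheta$ be the Euler operator on $E$. For $\mu\in E^\ast$ put $\sigma(\mu)=\mu\cdot(3-2\vartheta)\in\p$. This operator multiplies forms of degree $0,1,2$ by $3\mu,\mu,-\mu$, respectively.

\begin{definition}\label{adm}
Let $t_1,\dots,t_{k-1}$ be distinct numbers, and let $\lambda_i\in E^\ast$ and $\rho_i\in\p$ for $i=1,\dots,k-1$. For $i\neq j$ put
$$\mu_{ij}=\frac{\lambda_i-\lambda_j}{t_i-t_j},\qquad \rho_{ij}=\rho_i+\sigma(\mu_{ij}).$$
The datum $(t_i,\lambda_i,\rho_i)$ is {\em admissible} if
\begin{equation}\label{eqs}
\rho_{ij}\rho_{ij}E^\ast=0,\qquad \rho_{ij}\rho_{ji}E^\ast=0\qquad\text{for all }i\neq j.
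\end{equation}
\end{definition}

Given an admissible datum, define $h_i$ by \eqref{coord} and put $n_{ij}=n_{\rho_{ij}}(z+\mu_{ij}(y),y)$. Let $V_{ij}$ be the span of the linear forms in $(z,t,y)$ and of the functions
\begin{equation}\label{gens}
\frac{z\,\eta(y)-(\rho_i\eta)(y)}{h_i}\quad(\eta\in E^\ast),\qquad \frac{n_{ij}}{h_i},\qquad \frac{(z+\mu_{ij}(y))\,n_{ij}}{h_i^2}.
\end{equation}

\begin{lemma}\label{indep}
The space $V_{ij}$ and the cubic form $N_i=(z+\mu_{ij})n_{ij}$ do not depend on $j$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_i$, $\alpha=\rho1$ and $\mu=\mu_{ij}$. By \eqref{leib},
$$0=\rho_{ij}^2\eta=\rho^2\eta+(\rho\mu-\alpha\mu-\mu^2)\eta.$$
Hence $\rho^2\eta=\kappa\eta$ for a quadratic form $\kappa$ independent of $j$, and
\begin{equation}\label{rmu}
\rho\mu=\alpha\mu+\mu^2-\kappa.
\end{equation}
Put $\beta=\frac12(\rho\alpha-3\kappa)$. Using $\rho_{ij}1=\alpha+3\mu$ and \eqref{rmu}, we find
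\begin{gather*}
n_{ij}=z^2-z(\alpha+\mu)+\beta+\alpha\mu+\mu^2,\\
(z+\mu)n_{ij}=z^3-\alpha z^2+\beta z+\mu(\beta+\alpha\mu+\mu^2).
\end{gather*}
Modulo the forms $z\eta-\rho\eta$, the first line is $z^2-\rho\alpha+\kappa+\beta$. Applying $\rho$ to \eqref{rmu}, and using \eqref{leib} and \eqref{rmu} again, gives
$$2\mu(\beta+\alpha\mu+\mu^2)=\alpha\kappa+\rho\kappa.$$
Neither of these results involves $j$.
\end{proof}

We write $V_i$ for $V_{ij}$. The sum $V_1+\dots+V_{k-1}$ has dimension $k(r+2)$, since each $V_i$ contributes $r+2$ independent polar parts along $h_i$. Let $X(t,\lambda,\rho)\subset\PP^{k(r+2)-1}$ be the closure of the image of $\PP^{r+1}$ under this linear system.

\begin{theorem}\label{main}
Let $r\geq1$ and $k\geq 3$. The members of $\XX_{r,k}$ are, up to projective equivalence, precisely the varieties $X(t,\lambda,\rho)$ given by admissible data.

More precisely, an extremal triple of level $k$, together with any distinct points $p_1,\dots,p_{k-1}\in C$ and any coordinates \eqref{coord}, determines a unique admissible datum for which $H^0(Z,L)=\sum V_i$. Every admissible datum arises in this way.
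\end{theorem}

\subsection{Two points at a time}
Fix $i\neq j$ and put $c_{ij}=t_i-t_j$, so that $h_j=h_i+c_{ij}(z+\mu_{ij})$. In the chart $h_i=1$ we use the coordinates
$$T=h_j=1+c_{ij}(z+\mu_{ij}),\qquad Y=y.$$
We have $n_{ca}(cT,Y)=c^2n_a(T,Y)$, and $U(a)$ is invariant under $T\mapsto T-1$. It follows that, whenever $\rho_{ij}^2E^\ast=0$, the linear forms and the functions \eqref{gens} span
\begin{equation}\label{ident}
V_{ij}=U(a_{ij}),\qquad\text{where } a_{ij}=c_{ij}\rho_{ij}.
\end{equation}

\begin{lemma}\label{pair}
Let $a,b\in\p$ satisfy $a^2E^\ast=b^2E^\ast=0$. Form $(s,u)$ and $N$ as in \eqref{chart}, with $G=e^{-a}$. Let $U'$ be the space of sections which equals $U(b)$ in the chart $h_j=1$, with coordinates $(h_i,y)$. Then $U(a)/N$ consists of functions regular at $(s,u)=0$. The same holds for $U'/N$ if and only if $abE^\ast=0$.
\end{lemma}
\begin{proof}
We use Lemma \ref{test} with $G^{-1}=e^a$. The space $U(a)$ is spanned by
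$$1,\quad T,\quad T\eta(v),\quad T^2(e^{-a}\eta)(v),\quad T^2(e^{-a}1)(v),\quad T^3(e^{-a}1)(v).$$
All these pass the test, because $e^a1$ and $e^a\eta$ have degree at most $2$.

In the chart $h_i=1$, the space $U'$ is spanned by the affine functions and by
$$T^{-1}(e^{-b}\eta)(Y),\qquad T^{-1}(e^{-b}1)(Y),\qquad T^{-2}(e^{-b}1)(Y).$$
Put $\gamma=b1\in E^\ast$. In terms of $v$ these three functions are
$$\eta-T\,b\eta,\qquad T^{-1}-\gamma+\tfrac12T\,b\gamma,\qquad T^{-2}-T^{-1}\gamma+\tfrac12b\gamma.$$
Terms with constant or linear coefficient pass the test. The term $T\,b\eta$ passes it exactly when $e^a(b\eta)$ has degree at most $2$, i.e.\ when $ab\eta=0$. If this holds for all $\eta$, then the terms involving $b\gamma$ pass as well.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Start with an extremal triple, points $p_i$ and coordinates \eqref{coord}. For $i\neq j$ blow up all the points except $p_i$, and apply Proposition \ref{level2} with $p=p_i$ and with the divisor $D_{p_j}$. We get $V_i=U(a_{ij})$ with $a_{ij}^2E^\ast=0$, together with local coordinates at $p_i$. Sections in $V_j$ are regular at $p_i$, so Lemma \ref{pair} gives $a_{ij}a_{ji}E^\ast=0$. Thus the operators $\rho_{ij}=a_{ij}/c_{ij}$ satisfy \eqref{eqs}.

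We must check that $\rho_{ij}-\sigma(\mu_{ij})$ does not depend on $j$. Write the leading forms of $V_i$ in the coordinates $(z,y)$ of the chart $h_i=1$. The space $\QQ$ contains a unique form which equals $z\eta$ plus a form in $y$, namely
$$z\eta-(\rho_{ij}\eta-\mu_{ij}\eta).$$
The cubic form, normalised so that it begins with $z^3$, is
$$z^3-(\rho_{ij}1-3\mu_{ij})z^2+\cdots.$$
Both depend on $V_i$ alone, and together they determine $\rho_{ij}-\sigma(\mu_{ij})$. We call this operator $\rho_i$. The resulting datum is admissible and is uniquely determined. By \eqref{sum} and \eqref{ident}, the image of $Z$ is $X(t,\lambda,\rho)$.

Conversely, take an admissible datum and put $X=X(t,\lambda,\rho)$. Since $\sum V_i$ contains the linear forms, $X$ is birational to $\PP^{r+1}$. On the line $y=0$ the system restricts to the span of
$$z,\quad t,\quad z^2/(t-t_iz),\quad z^3/(t-t_iz)^2.$$
So this line is mapped onto a rational normal curve $C$ of degree $2k-1$. Let $p_i\in C$ be the point $t=t_iz$. At the other points of $C$ all sections are regular, and the linear forms show that $X$ is there isomorphic to $\PP^{r+1}$.

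Consider $p_i$. For $j\neq i$, the functions $(s,u)$ of Lemma \ref{pair}, with $a=a_{ij}$, are birational coordinates. Let $R_j$ be the local ring of their origin. The elements of $V_i/N$ lie in $R_j$ and include $s$ and the components of $u$. Hence $R_j$ is the local ring of the image of $\PP^{r+1}$ under $V_i$, at the point $t=t_iz$ of the line. By Lemma \ref{indep} it is a ring $R$ independent of $j$, and the various sections $N$ differ by units of $R$.

By Lemma \ref{pair} and \eqref{eqs}, $V_j/N\subset R$ for every $j$. So $R$ is the local ring of $X$ at $p_i$, and $X$ is smooth along $C$.

The curve $C$ is given near $p_i$ by $u=0$. To first order along $C$ we have $u=s^2Y=h_iy/h_j^2$, which is a unit times $(t/z-t_i)\,y/z$. The conormal bundle of $C$ is therefore that of the line twisted by $-\sum p_i$. This is $\OO(-k)\otimes\cx^r$.

Resolving the singularities of $X$ away from $C$, we obtain an extremal triple with the given datum. By Proposition \ref{equiv}, $X\in\XX_{r,k}$. \hfill$\Box$

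\section{Fibrations over $\PP^1$\label{fibr}}

We call a triple {\em fibred} if there is a rational map $\pi:Z\dashrightarrow\PP^1$ which is regular along $C$ and has degree one on $C$.

\begin{lemma}\label{pencil}
A triple is fibred if and only if the $h_i$ lie in one pencil, i.e.\ if and only if the coordinates can be chosen so that all $\lambda_i=0$. In that case $\pi=t/z$.
\end{lemma}
\begin{proof}
Given $\pi$, it induces a rational function on $\PP^{r+1}$ which is regular along a line and has degree one on it. This is a quotient of linear forms. It is constant on each $D_{p_i}$, so the $h_i$ lie in its pencil, and we choose $z$ and $t$ in that pencil.

Conversely, let all $\lambda_i=0$. Then $t/z$ is regular along $C$ away from the $p_i$. Near $p_i$ it is a M\"obius transform of the local coordinate $s=h_i/h_j$.
\end{proof}

For a linear system of quadrics $W\subset S^2E^\ast$ put
$$\g(W)=\{a\in\p:\ aE^\ast\subset W,\ aW=0\}.$$
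This is a vector space, given by linear equations. Let $Y_W$ be the closure of the image of $E$ under the linear system $\cx\oplus E^\ast\oplus W$. It is an Euler-symmetric variety in the sense of Fu and Hwang \cite{FH}, and $\exp\g(W)$ acts on it by projective transformations.

\begin{theorem}\label{linear}
Let $W\subset S^2E^\ast$ be any subspace, let $\rho_1,\dots,\rho_{k-1}$ be any elements of $\g(W)$, and let $t_1,\dots,t_{k-1}$ be distinct. Put $\nu_i=1-\rho_i1+\frac12\rho_i^21$. Then the closure of the image of $\cx\times E$ under the functions
\begin{equation}\label{fibgens}
1,\quad t,\quad \eta(y),\quad \frac{(\eta-\rho_i\eta)(y)}{t-t_i},\quad \frac{\nu_i(y)}{t-t_i},\quad \frac{\nu_i(y)}{(t-t_i)^2}\qquad(\eta\in E^\ast,\ 1\leq i<k)
\end{equation}
belongs to $\XX_{r,k}$. If $W=\sum\rho_iE^\ast$, the general fibre of $t$ is $Y_W$.

The images of all fibred triples are obtained in this way. If $k=3$ or $k\geq 6$, then all members of $\XX_{r,k}$ are obtained in this way.
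\end{theorem}
\begin{proof}
When all $\lambda_i=0$, the equations \eqref{eqs} say that $\rho_i\rho_jE^\ast=0$ for all $i$ and $j$. This holds if the $\rho_i$ lie in some $\g(W)$. Conversely, it implies that they lie in $\g(W)$ for $W=\sum\rho_iE^\ast$. With $z=1$, the functions \eqref{gens} become \eqref{fibgens}. For fixed general $t$ they span $\cx\oplus E^\ast\oplus\sum\rho_iE^\ast$.

By Theorem \ref{main} and Lemma \ref{pencil}, it remains to show that a general curve $C$ gives a fibred triple when $k=3$ or $k\geq6$. For $k=3$ there are only two hyperplanes, and this is clear.

Let $k\geq4$. The deformations of $C$ with the same normal bundle, marked with $k-1$ distinct ordered points, form an irreducible variety $B$. The symmetric group acts on $B$ by permuting the points. The line $\cx h_i\subset V$ consists of the sections which are double at all the points and triple at $p_i$. It therefore varies algebraically over $B$.

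Linear dependence of $h_i,h_j,h_l$ is thus a closed condition on $B$. By symmetry, either it holds everywhere for all triples of distinct indices, or at a general point of $B$ it holds for none. In the first case the $h_i$ lie in a pencil.

In the second case the $k-2$ linear forms $\mu_{1j}$ are pairwise distinct, because $h_j-h_1=c_{1j}(z+\mu_{1j})$. By Lemma \ref{indep}, each $z+\mu_{1j}$ divides the cubic form $N_1$. Hence $k-2\leq 3$.
\end{proof}

\begin{remark}
Near $C$, the variety \eqref{fibgens} is a bundle over $\PP^1$ whose fibre is an open part of $Y_W$. It is obtained from the normal bundle by regluing at the points $t_i$ with elements of $\exp\g(W)$. The $\rho_i$ are, up to constants, the residues of the corresponding class in $\g(W)\otimes H^1(\PP^1,\OO(-k))$. This class is the Higgs field mentioned in the introduction.
\end{remark}

\section{Non-standard varieties and webs\label{webs}}

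We say that the curve $C$ of an extremal triple is {\em standard} if some analytic neighbourhood of $C$ carries a line bundle $H$, of degree $k$ on $C$, with $r+k+1$ independent sections. If $X$ is standard in the sense of \cite{PT1}, then it is birational to a variety of degree $k$ in $\PP^{r+k}$, and the general curve corresponds to a linear section. The general curve is then standard.

\begin{lemma}\label{std}
If $C$ is standard, then $\eta$ divides $\rho_i\eta$ for all $i$ and all nonzero $\eta\in E^\ast$.
\end{lemma}
\begin{proof}
We use the fact that a meromorphic function on a connected neighbourhood of a line in $\PP^{r+1}$ is rational \cite{Ba}.

As in Lemma \ref{bound}, the sections of $H$ restrict onto $H^0(C,H)$, and those vanishing on $C$ give all of $H^0(C,\mathcal N^\ast\otimes H)$. The sections vanishing at all the $p_j$ therefore define a local isomorphism from a neighbourhood of the line $C\subset\PP^{r+1}$ to $\PP^{r+1}$, of degree one on $C$. This map is rational, hence linear. So we may identify $H(-\sum D_{p_j})$ with $\OO(1)$, and these sections with the linear forms.

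A section which vanishes at all $p_j$ except $p_i$, and not at $p_i$, then has the form $R/h_i$, where $R$ is a quadratic form. Subtracting a linear form and rescaling, we may assume that $R=R(z,y)=z^2+\cdots$.

In the chart $h_i=1$, the function $\eta(y)/R$ is regular at $p_i$ and is homogeneous of degree $-1$ in $(z,y)$. So are the local coordinates $Q/N_i$ of Lemma \ref{graded}. Hence $\eta/R=Q/N_i$ for some $Q\in\QQ$. Comparing terms of order at most one in $y$ gives $Q=z\eta-\rho_i\eta$. Thus
$$\eta N_i=(z\eta-\rho_i\eta)R,$$
and $\eta$ does not divide $R$.
\end{proof}

\begin{proposition}\label{quad}
For all $r\geq2$ and $k\geq 3$ there is a fibred extremal triple of level $k$ such that neither $C$ nor any nearby curve is standard, and such that $L-K_Z$ has a section with only simple zeros on $C$. In particular, $\XX_{r,k}$ has non-standard members.
\end{proposition}
\begin{proof}
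Let $\mathbf Q\subset\PP^{r+1}$ be a smooth quadric. Suppose first that $k$ is even. Take $Z=\PP^1\times\mathbf Q$ and $L=\OO(k-1,1)$, so that $h^0(L)=k(r+2)$. The tangent bundle of $\mathbf Q$ restricts to $\OO(2)\otimes\cx^r$ on a smooth conic. Hence the graph of a cover of degree $k/2$ of such a conic has normal bundle $\OO(k)\otimes\cx^r$, and $L$ has degree $2k-1$ on it. Let $C$ be a general deformation of this graph. The bundle $L-K_Z=\OO(k+1,r+1)$ is very ample, so it has the required section.

If $k$ is odd, blow up the triple of level $k+1$ just constructed at a general point $p\in C$, and use Lemma \ref{down}. Now $L-K_Z=\OO(k+2,r+1)-(r+2)D_p$. For the section take
$$(t-t(p))\,f(t)\,\ell_1\cdots\ell_{r+1},$$
where $f$ is general of degree $k+1$ and the $\ell_m$ are general hyperplanes through the image of $p$ in $\mathbf Q$. The curve $C$ maps birationally onto its image in $\mathbf Q$, and $p$ is general. So these hyperplanes cut out a system without base points on the strict transform of $C$, and the zeros are simple.

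In both cases $L$ embeds the general fibre over $\PP^1$ as the quadric $\mathbf Q$. (For odd $k$, use the sections divisible by $(t-t(p))^2$.) By Lemma \ref{pencil} and Theorem \ref{linear}, the space $\sum\rho_iE^\ast$ is spanned by a single quadratic form $w\neq0$. This is true for $C$ and for every nearby curve. So for some $i$ we have $\rho_i\eta=\eta(e)\,w$ with $e\in E$, $e\neq 0$. Since $r\geq2$, a general $\eta$ does not divide $w$, and Lemma \ref{std} applies.
\end{proof}

Recall that a {\em $d$-web of codimension $r$} on a manifold of dimension $rn$ consists of $d$ foliations of codimension $r$, any $n$ of which have independent conormal spaces. An {\em abelian relation} is a $d$-tuple of $r$-forms with sum zero, the $j$-th of which is pulled back from the space of leaves of the $j$-th foliation. The {\em rank} is the dimension of the space of abelian relations. By \cite{CG} it is at most
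$$\sum_{h\geq0}\binom{r+h-1}{h}\max\{0,\ d-(r+h)(n-1)-1\}.$$
For $d=(r+2)k+1$ this bound is $k(r+2)$.

A {\em Grassmannian web} lives on an open set of $(n-1)$-planes in $\PP^{r+n-1}$. Its foliations are given by the intersection points of the plane with $d$ germs of $r$-dimensional submanifolds. The classical algebraic webs are of this kind.

\begin{theorem}\label{web}
For all $r\geq2$ and $n\geq4$ there is a web of codimension $r$ and of maximal rank on $(\cx^{rn},0)$, with $d=(r+2)(n-1)+1$, which is not isomorphic to a Grassmannian web.
\end{theorem}
\begin{proof}
Take the triple and the section $\tau$ of Proposition \ref{quad}. Since $-K_Z\cdot C=rk+2$, the section has $d$ zeros on $C$. Let $M$ be the germ of the space of deformations of $C$. It has dimension $rn$, and its tangent spaces have the form $E\otimes H^0(\OO(k))$.

Intersecting a curve with the $d$ branches of $\{\tau=0\}$ gives $d$ foliations of $M$. Their conormal spaces are $E^\ast\otimes\mathrm{ev}_{x_j}$, where the $x_j$ are the intersection points. Any $n$ of these are independent, so we have a web.

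For $f\in H^0(L)$, the quotient $f/\tau$ is a meromorphic form of top degree on $Z$. Contracted with $r$ sections of the normal bundle of a curve, it gives a meromorphic $1$-form on that curve. By the residue theorem, the Poincar\'e residues of $f/\tau$ along the branches form an abelian relation. If this relation is zero, then $f$ has $d>2k-1$ zeros on every curve of $M$, so $f=0$. Hence the rank is $k(r+2)$, which is maximal.

Suppose that the web is Grassmannian. We argue as in the classical theory of almost Grassmann structures \cite{AG}. Identify $M$ with an open set of $n$-dimensional subspaces $\Lambda\subset\cx^{r+n}$. The conormal spaces of the web then have the form $(\cx^{r+n}/\Lambda)^\ast\otimes\ell_j$, for lines $\ell_j\subset\Lambda$.

A tensor decomposition is determined by $n+1$ such subspaces in general position, so the two decompositions of $T^\ast M$ agree. Thus every point $x$ of a curve in $M$ determines a line $\ell\subset\Lambda$, corresponding to $\mathrm{ev}_x$. As $x$ moves along the curve, $\ell$ describes a rational normal curve of degree $k$ in $\PP(\Lambda)$.

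The curves through $x$ form a submanifold $M_x$, with tangent space $\Hom(\Lambda/\ell,\cx^{r+n}/\Lambda)$. Let $e$ be a local generator of $\ell$ on $M_x$. Then $de$ takes values in $\Lambda$, and $d(de)=0$ gives
$$\phi(de(\psi))=\psi(de(\phi))$$
for all tangent vectors $\phi,\psi$. As $r\geq 2$, we can choose $\phi$ and $\psi$ with images in two different lines. Both sides then vanish, and it follows that $de$ takes values in $\ell$.

So $\ell$ is constant on $M_x$, and it defines a map from a neighbourhood of $C$ in $Z$ to $\PP^{r+k}$, of degree $k$ on $C$. Its image spans $\PP^{r+k}$, since the planes $\PP(\Lambda)$ do. Hence $C$ is standard, which is a contradiction.
\end{proof}

\section{Examples\label{examples}}

\subsection{Scrolls and quadrics}
For $W=0$, the space $\g(W)$ consists of the operators $\mu\cdot(1-\vartheta)$, $\mu\in E^\ast$. The fibres of $t$ are then linear spaces.

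Let $W$ be spanned by a nonzero quadratic form $w$, of any rank. For every $e\in E$ the operator
$$w\,\partial_e+(\partial_ew)(1-\vartheta)$$
sends $\eta$ to $\eta(e)w$ and annihilates $w$. So any $k-1$ vectors of $E$, not all zero, give a member of $\XX_{r,k}$ fibred in quadrics. For $r\geq2$ it is non-standard, by the argument which ends the proof of Proposition \ref{quad}.

\subsection{Moduli}
Let $E=E'\oplus E''$, with dimensions $r'$ and $r''$, and let $W=S^2(E')^\ast$. Then $\g(W)$ contains all vector fields in the direction of $E''$ whose coefficients lie in $W$. With the $t_i$ fixed, this gives a family of admissible data of dimension $\frac12(k-1)r''r'(r'+1)$.

On a fixed variety, a datum is determined by the curve, the points and the coordinates. These depend on at most $r(k+1)+(k-1)+(r+2)^2$ parameters. Taking $r'$ and $r''$ close to $r/2$, we see that for each $k\geq3$ the number of moduli in $\XX_{r,k}$ grows at least cubically with $r$.

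\subsection{The cases $n=5$ and $n=6$}
Let $Z=\PP^2\times\PP^3$ and $L=\OO(2,1)$, and let $C$ be a curve which projects isomorphically onto a conic and onto a twisted cubic. Its normal bundle is an extension of $\OO(4)$ by $\OO(4)\otimes\cx^3$, so it is $\OO(4)\otimes\cx^4$. Moreover $L\cdot C=7$ and $h^0(L)=24$. This is an extremal triple of level $4$.

Similarly, $Z=\PP^3$ with $L=\OO(3)$ and a twisted cubic is an extremal triple of level $5$. This example is in \cite{PT1}. Here the four hyperplanes $h_i$ are independent, and $N_i=\prod_{j\neq i}(z+\mu_{ij})$.

Neither variety has an effective divisor of degree one on $C$, so neither triple is fibred. The last assertion of Theorem \ref{linear} therefore fails for $k=4$ and $k=5$, and in these two cases the forms $\lambda_i$ of Theorem \ref{main} are needed.

\end{document}
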